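\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\teta}{\tilde{\eta}}

\begin{document}

\title[Noncommutative Poisson structures via invariant functions]
{Noncommutative Poisson structures on orbifolds via invariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Halbout--Tang classification of noncommutative
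Poisson structures on $C^\infty(M)\rtimes G$, for a finite group $G$ acting on
a compact manifold $M$. The Gerstenhaber square of a class of degree two is
determined by its brackets with invariant functions, and the Jacobi identity
turns these brackets into Lie derivatives. The proof constructs no cocycle of
degree two and does not need the symplectic hypothesis. By a separate short
argument we also compute the Gerstenhaber bracket in all degrees, for every
finite group.
\end{abstract}

\maketitle

\section{Introduction}

First order deformations of an associative algebra $B$ are classified by the
Hochschild cohomology group $HH^2(B,B)$. The obstruction to continuing such a
deformation to second order is its square under the Gerstenhaber bracket
\cite{Ger}. For smooth functions on a manifold, this obstruction is the
Schouten square of a bivector field. Block and Getzler \cite{BG} and Xu
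\cite{Xu} based the following definition on this fact.

\begin{dfn}
A class $\Pi\in HH^2(B,B)$ is called a noncommutative Poisson structure if
$[\Pi,\Pi]=0$ in $HH^3(B,B)$.
\end{dfn}

Let a finite group $G$ act on a compact manifold $M$, and let
$B=C^\infty(M)\rtimes G$ be the algebra attached to the orbifold $M/G$.
Neumaier, Pflaum, Posthuma and Tang \cite{NPPT} found its Hochschild cohomology
as a vector space:
\begin{equation}\label{eq:HH}
HH^k(B,B)\cong\Big(\bigoplus_{g\in G}
\Gamma^\infty\big(\wedge^{k-l(g)}TM^g\otimes\wedge^{l(g)}N^g\big)\Big)^G.
\end{equation}
Here $M^g$ is the fixed manifold of $g$, with normal bundle $N^g$ and
codimension $l(g)$. Suppose that the action is \emph{reduced}, meaning that
only the identity fixes a nonempty open set pointwise. A class of degree two
then consists of an invariant bivector field $\pi$ and of normal bivectors
$\Lambda_g$ along the fixed manifolds of codimension two. The main theorem of
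Halbout and Tang \cite[Theorem 5.1]{HT} treats symplectic actions. It says that
such a class is a noncommutative Poisson structure exactly when $[\pi,\pi]=0$
and a certain component of each $[\pi,\tL_g]$ vanishes along $M^g$, where
$\tL_g$ is an extension of $\Lambda_g$.

The proof in \cite{HT} lifts the right side of \eqref{eq:HH} to Hochschild
cocycles by means of divided differences and computes their pre-Lie products.
It then disposes of the brackets $[\Lambda_\alpha,\Lambda_\beta]$ by a case
analysis that uses an almost complex structure. Later work concerns linear
actions on polynomial algebras. Shepler and Witherspoon \cite[Theorem 9.2]{SW}
proved the vanishing of these brackets with no symplectic hypothesis, using
Demazure operators. Negron and Witherspoon \cite[Theorem 5.2.3]{NW} expressed
the bracket in all degrees through Schouten brackets, using an explicit
contracting homotopy on the tensor square of the Koszul resolution. Each of
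these proofs computes with cochains supported on the nontrivial group elements.

Our proof avoids that computation. An invariant function $f$ is central in $B$,
and the bracket with $f$ is contraction with $df$. Hence $[\Pi,f]$ is the
vector field $X_f=\iota_{df}\pi$, which does not involve the $\Lambda_g$. The
Jacobi identity gives
\[
\iota_{df}[\Pi,\Pi]=-2\Lie_{X_f}\Pi .
\]
Only even codimensions contribute to \eqref{eq:HH}. Every component of a class
of odd degree therefore contains a direction tangent to its fixed manifold, and
so the contractions $\iota_{df}$ determine the class. This computes $[\Pi,\Pi]$
and proves the classification, for all reduced actions (Theorem
\ref{thm:poisson}). The Hamiltonian derivations $[\Pi,f]$, and the fact that
they preserve a noncommutative Poisson structure, go back to \cite{Xu}. What we
add is that on an orbifold this invariance is also sufficient.

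Halbout and Tang also compute the bracket in higher degrees, completely so when
$G$ is abelian \cite[Theorem 4.10, Corollary 4.11]{HT}. We recover this
bracket formula, for every finite group, in Theorem \ref{thm:bracket}. Cocycles
are needed there. We take them from the integral formula of \cite{BGHHW,BNWW}
for a map from the bar resolution to the Koszul resolution. At a fixed point
the integral collapses, and the computation becomes the classical one on a
manifold.

Apart from textbook facts, both proofs rest only on the isomorphism
\eqref{eq:HH}. It is needed to state the theorems, and it says nothing about
brackets. No result of \cite{HT}, \cite{SW} or \cite{NW} is used.

Section 2 fixes conventions and recalls \eqref{eq:HH}. Section 3 contains two
lemmas on invariant functions and vector fields, from which Section 4 derives
the classification. Section 5 treats the bracket in all degrees and is
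independent of Sections 3 and 4.

\begin{rmk}
The ground field is $\R$, and Hochschild cochains are continuous multilinear
maps. The codimension $l(g)$ is a locally constant function on $M^g$, and
statements about it are read on each component.
\end{rmk}

\section{Hochschild cohomology of $C^\infty(M)\rtimes G$}

Throughout, $A=C^\infty(M)$ and $B=A\rtimes G=\bigoplus_g AU_g$, with
$U_ga=g(a)U_g$ and $g(a)=a\circ g^{-1}$.

\subsection{The two brackets}
For Hochschild cochains $c$ and $d$ of degrees $k$ and $m$, put
\[
(c\circ d)(b_1,\dots,b_{k+m-1})=\sum_{i=1}^k(-1)^{(i-1)(m-1)}
c\big(b_1,\dots,d(b_i,\dots,b_{i+m-1}),\dots,b_{k+m-1}\big).
\]
The Gerstenhaber bracket is $[c,d]=c\circ d-(-1)^{(k-1)(m-1)}d\circ c$. It
makes $HH^\bullet(B,B)$, with degrees lowered by one, a graded Lie algebra
\cite{Ger}.

For multivector fields $\xi$ and $\eta$ of degrees $k$ and $m$, we write the
Schouten bracket in local coordinates as
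\begin{equation}\label{eq:schouten}
[\xi,\eta]=\xi\bullet\eta-(-1)^{(k-1)(m-1)}\eta\bullet\xi,\qquad
\xi\bullet\eta=\sum_j\partial_j\eta\wedge\iota_{dx^j}\xi .
\end{equation}
Vectors and covectors are paired by the determinant. With these signs,
$[\xi,f]=\iota_{df}\xi$ for a function $f$, and $[X,\xi]=\Lie_X\xi$ for a
vector field $X$. For either bracket, if $P$ and $Q$ have degree two and $f$
has degree zero, the Jacobi identity reads
\begin{equation}\label{eq:jacobi}
[[P,Q],f]=-[[P,f],Q]-[[Q,f],P].
\end{equation}

\subsection{The isomorphism $L$}
Along $M^g$ we have $TM=TM^g\oplus N^g$, where $N^g$ is the image of $1-g$. Let
$\pr^g$ be the resulting projection of $\wedge^kTM|_{M^g}$ onto
$\wedge^{k-l(g)}TM^g\otimes\wedge^{l(g)}N^g$, and let $\V^k_g$ be the space of
smooth sections of the latter bundle. An element $h\in G$ maps $\V^k_g$ to
$\V^k_{hgh^{-1}}$ by push-forward.

For a $k$-cochain $c$ of $B$ and $a_1,\dots,a_k\in A$, write
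\begin{gather*}
c(a_1,\dots,a_k)=\sum_gc_g(a_1,\dots,a_k)U_g,\\
\Alt c_g(a_1,\dots,a_k)=\sum_{\tau\in S_k}\sgn(\tau)\,
c_g(a_{\tau(1)},\dots,a_{\tau(k)}).
\end{gather*}
Let $c$ be a cocycle and $x\in M^g$. Then $c_g(\cdots)(x)$ is a cocycle of $A$
with values in $\R$, on which $A$ acts from both sides by evaluation at $x$. As
in \cite{HKR}, the alternation of such a cocycle is a derivation in each
argument, and the alternation of a coboundary is zero. So there is a section
$\sigma_g(c)$ of $\wedge^kTM|_{M^g}$, depending only on the class of $c$, such
that
\[
\langle\sigma_g(c),da_1\wedge\dots\wedge da_k\rangle
=\Alt c_g(a_1,\dots,a_k)|_{M^g}.
\]
Put $L_g(c)=\pr^g\sigma_g(c)$.

\begin{thm}[{\cite[Section 3]{NPPT}; see also \cite[Theorem IV]{PPTT}}]
\label{thm:additive}
The map $L=(L_g)_{g\in G}$ is an isomorphism from $HH^k(B,B)$ onto
$\big(\bigoplus_g\V^k_g\big)^G$.
\end{thm}

In a chart, $\sigma_g$ evaluates $c$ on antisymmetrized coordinate functions,
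which is the usual passage from the bar complex to the Koszul complex. Thus $L$
is the identification in which the results of \cite{HT} are stated. (The
description in \cite[Section 2]{HT} includes an average over $G$, which acts
trivially on cohomology.)

The element $g$ has finite order and fixes no nonzero vector of $N^g$, so its
determinant on $N^g$ is $(-1)^{l(g)}$. It acts on $\V^k_g$ by this sign. Hence,
as is well known,
\begin{equation}\label{eq:even}
L_g(c)=0\quad\text{wherever $l(g)$ is odd.}
\end{equation}

\section{Brackets with functions and vector fields}

An invariant function $f\in A^G$ is central in $B$, so it is a $0$-cocycle. Its
differential annihilates $N^g$. Therefore $\iota_{df}$ commutes with $\pr^g$,
and it acts on $\V^k_g$ through the factor $\wedge^{k-l(g)}TM^g$.

An invariant vector field $X$ defines a $1$-cocycle $D_X(aU_g)=X(a)U_g$. The
identity component of $L(D_X)$ is $X$, and its other components are zero. The
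flow of $X$ commutes with $G$, so it preserves $M^g$ and the splitting of $TM$
along $M^g$. Therefore $\Lie_X$ acts on sections of $\wedge^kTM|_{M^g}$, and it
commutes with restriction to $M^g$ and with $\pr^g$.

\begin{lem}\label{lem:low}
For $f$ and $X$ as above and every cocycle $c$ of $B$,
\[
L[c,f]=\iota_{df}L(c),\qquad L[D_X,c]=\Lie_XL(c).
\]
\end{lem}

\begin{proof}
The cochain $[c,f]=c\circ f$ inserts $f$ in each slot of $c$, with alternating
signs. Hence $\Alt[c,f]_g(a_2,\dots,a_k)=\Alt c_g(f,a_2,\dots,a_k)$, that is,
$\sigma_g[c,f]=\iota_{df}\sigma_g(c)$. Similarly,
\[
[D_X,c]_g(a_1,\dots,a_k)=X\big(c_g(a_1,\dots,a_k)\big)
-\sum_ic_g(a_1,\dots,X(a_i),\dots,a_k).
\]
After alternation and restriction to $M^g$, this is the formula for
$\Lie_X\sigma_g(c)$. Now apply $\pr^g$.
\end{proof}

\begin{lem}\label{lem:detect}
The restrictions to $T_xM^g$ of the differentials of invariant functions span
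$T^*_xM^g$ for a dense set of points $x\in M^g$. Consequently, if
$\zeta\in\V^k_g$ satisfies $\iota_{df}\zeta=0$ for all $f\in A^G$, then
$\zeta=0$ wherever $l(g)<k$.
\end{lem}

\begin{proof}
In a given nonempty open subset of $M^g$, choose a point $x$ whose stabilizer
$G_x$ has the least order. Nearby points of $M^g$ have stabilizers contained in
$G_x$, hence equal to $G_x$. So $G_x$ acts trivially on $T_xM^g$. Given
$\theta\in T^*_xM^g$, choose $u\in A$ such that $du(x)$ restricts to $\theta$
and $du$ vanishes at the other points of the orbit of $x$. Then
$f=\sum_{h\in G}h(u)$ is invariant, and $df(x)$ restricts to $|G_x|\,\theta$.

For the second claim, a multivector of positive degree is zero if all its
contractions are zero. Thus $\zeta$ vanishes on a dense subset of each component
with $l(g)<k$.
\end{proof}

\section{Noncommutative Poisson structures}

In this section the action is reduced, so $l(g)=0$ occurs only for the
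identity. Let $S$ be the set of $g$ whose fixed manifold has a component of
codimension two. For $g\in S$, we let $M^g$ stand for the union of these
components. By Theorem \ref{thm:additive} and \eqref{eq:even}, the map $L$ gives
\begin{align}
HH^2(B,B)&\cong\Gamma^\infty(\wedge^2TM)^G\oplus
\Big(\bigoplus_{g\in S}\Gamma^\infty(\wedge^2N^g)\Big)^G,\notag\\
HH^3(B,B)&\cong\Gamma^\infty(\wedge^3TM)^G\oplus
\Big(\bigoplus_{g\in S}\Gamma^\infty(TM^g\otimes\wedge^2N^g)\Big)^G.
\label{eq:HH3}
\end{align}
As in \cite{HT}, a section $\Lambda_g$ of $\wedge^2N^g$ is extended by means of
a $g$-invariant tubular neighborhood of $M^g$. We denote by $\tL_g$ any bivector
field on such a neighborhood that is tangent to the fibers and equals
$\Lambda_g$ along $M^g$.

\begin{thm}\label{thm:poisson}
Let $G$ be a finite group with a reduced action on a compact manifold $M$. Let
$\Pi\in HH^2(B,B)$, and write $L(\Pi)=\pi+\sum_{g\in S}\Lambda_g$. Then
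\begin{equation}\label{eq:square}
L[\Pi,\Pi]=[\pi,\pi]+2\sum_{g\in S}\pr^g\big([\pi,\tL_g]|_{M^g}\big).
\end{equation}
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $\Pi$ is a noncommutative Poisson structure.
\item $[\pi,\pi]=0$, and $\pr^g\big([\pi,\tL_g]|_{M^g}\big)=0$ for all
$g\in S$.
\item For every $f\in A^G$, the vector field $X_f=\iota_{df}\pi$ preserves
$\pi$ and every $\Lambda_g$.
\end{enumerate}
\end{thm}

For a symplectic action, the equivalence of (1) and (2) is
\cite[Theorem 5.1]{HT}.

\begin{proof}
We contract each side of \eqref{eq:square} with $df$, where $f\in A^G$.

\smallskip\noindent{\bf Step I: the left side.}
Since $\iota_{df}\Lambda_g=0$, Lemma \ref{lem:low} gives
$L[\Pi,f]=X_f=L(D_{X_f})$. So $[\Pi,f]$ is the class of $D_{X_f}$. By
\eqref{eq:jacobi}, $[[\Pi,\Pi],f]=-2[D_{X_f},\Pi]$. Applying Lemma
\ref{lem:low} again, we get
\begin{equation}\label{eq:key}
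\iota_{df}L[\Pi,\Pi]=-2\Lie_{X_f}\pi-2\sum_{g\in S}\Lie_{X_f}\Lambda_g .
\end{equation}

\smallskip\noindent{\bf Step II: the right side.}
Identity \eqref{eq:jacobi} for the Schouten bracket gives
\[
\iota_{df}[\pi,\pi]=-2\Lie_{X_f}\pi,\qquad
\iota_{df}[\pi,\tL_g]=-\Lie_{X_f}\tL_g-\Lie_Y\pi,
\]
where $Y=\iota_{df}\tL_g$. We claim that $\pr^g(\Lie_Y\pi|_{M^g})=0$. Trivialize
the tubular neighborhood locally, with fiber coordinates $y^1,y^2$ vanishing on
$M^g$, and put $\partial_i=\partial/\partial y^i$. Along $M^g$ the vectors
$\partial_1,\partial_2$ span a $g$-invariant complement of $TM^g$, which must be
$N^g$. We have $\tL_g=\lambda\,\partial_1\wedge\partial_2$ for some function
$\lambda$, so
\[
Y=Y^1\partial_1+Y^2\partial_2,\qquad
Y^1=-\lambda\,\partial_2f,\quad Y^2=\lambda\,\partial_1f.
\]
On $M^g$ we have $\partial_1f=\partial_2f=0$. Hence both $Y$ and
$\partial_1Y^1+\partial_2Y^2$ vanish there. With $\pi^{12}=\pi(dy^1,dy^2)$, the
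coefficient of $\partial_1\wedge\partial_2$ in $\Lie_Y\pi$ along $M^g$ is
therefore
\[
Y(\pi^{12})-\pi(dY^1,dy^2)-\pi(dy^1,dY^2)
=-(\partial_1Y^1+\partial_2Y^2)\,\pi^{12}=0 .
\]
This proves the claim, and so
$\iota_{df}\pr^g([\pi,\tL_g]|_{M^g})=-\Lie_{X_f}\Lambda_g$.

\smallskip\noindent{\bf Step III: comparison.}
The two sides of \eqref{eq:square} have the same contraction with every $df$.
By \eqref{eq:HH3}, only codimensions $0$ and $2$ occur, so Lemma
\ref{lem:detect} with $k=3$ shows that the two sides are equal. The terms of
\eqref{eq:square} lie in different summands, so (1) is equivalent to (2). By
\eqref{eq:key} and Lemma \ref{lem:detect}, (1) is equivalent to (3).
\end{proof}

The next statement extends \cite[Corollary 5.2]{HT} from vector spaces to
manifolds.

\begin{cor}
Suppose that $\pi$ is the Poisson bivector of an invariant symplectic form. Then
$\Pi$ is a noncommutative Poisson structure if and only if each $\Lambda_g$ is a
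locally constant multiple of $\pr^g(\pi|_{M^g})$.
\end{cor}

\begin{proof}
By invariance, $\pi|_{M^g}=\pi^T+\pi^N$, with $\pi^T$ nondegenerate on $M^g$ and
$\pi^N=\pr^g(\pi|_{M^g})$ nowhere zero. Write $\Lambda_g=\lambda\pi^N$. Each
$X_f$ preserves $\pi$, hence $\pi^N$, so
$\Lie_{X_f}\Lambda_g=\pi^T(df,d\lambda)\,\pi^N$. By Lemma \ref{lem:detect}, this
vanishes for all $f\in A^G$ exactly when $d\lambda=0$.
\end{proof}

\begin{rmk}
Condition (3) involves no extension of $\Lambda_g$. In (2), the extension cannot
be an arbitrary invariant one. For instance, work in a chart where $g$ rotates
the $y$-plane and fixes a coordinate $z$, and let
$\pi=\partial_1\wedge\partial_2$. The invariant bivector field
$\partial_z\wedge(y^1\partial_1+y^2\partial_2)$ extends $\Lambda_g=0$, but its
bracket with $\pi$ is $2\,\partial_z\wedge\pi$.
\end{rmk}

\section{Twisted cocycles and the Gerstenhaber bracket}

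In this section the action need not be reduced. We identify classes with their
images under $L$, and we fix classes $\xi=(\xi_\alpha)$ and $\eta=(\eta_\beta)$
of degrees $k$ and $m$.

\subsection{A linear chart}
Fix $x\in M$ with stabilizer $H$, and give $V=T_xM$ an $H$-invariant inner
product. Choose an $H$-invariant neighborhood $W$ of $x$, identified
equivariantly with an open ball about $0\in V$, such that $hW\cap W=\emptyset$
for $h\notin H$. For $\alpha\in H$ we now write
$N^\alpha=(1-\alpha)V=(V^\alpha)^\perp$ and $l(\alpha)=\dim N^\alpha$.

Let $\txi_\alpha\colon W\to\wedge^kV$ be the extension of $\xi_\alpha$ that is
constant in the directions of $N^\alpha$. Then
$h_*\txi_\alpha=\txi_{h\alpha h^{-1}}$ for $h\in H$, and
\begin{equation}\label{eq:ext}
v\wedge\txi_\alpha=0,\qquad \partial_v\txi_\alpha=0
\qquad\text{for all }v\in N^\alpha .
\end{equation}
Define $\teta_\beta$ in the same way. The following linear algebra has
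counterparts in \cite[Lemmas 4.5 and 4.8]{HT} and in \cite{SW,NW}.

\begin{lem}\label{lem:transverse}
Let $\alpha,\beta\in H$. If $N^\alpha\cap N^\beta\neq0$, then
$l(\alpha\beta)<l(\alpha)+l(\beta)$ and $\txi_\alpha\bullet\teta_\beta=0$.
Otherwise $l(\alpha\beta)=l(\alpha)+l(\beta)$ and
$V^{\alpha\beta}=V^\alpha\cap V^\beta$.
\end{lem}

\begin{proof}
The identity $1-\alpha\beta=(1-\alpha)\beta+(1-\beta)$ shows that
$N^{\alpha\beta}\subset N^\alpha+N^\beta$, which gives the inequality. If
$N^\alpha\cap N^\beta=0$, the same identity shows that a vector fixed by
$\alpha\beta$ is fixed by $\beta$ and by $\alpha$. Taking orthogonal complements
gives $N^{\alpha\beta}=N^\alpha\oplus N^\beta$.

Finally let $0\ne v\in N^\alpha\cap N^\beta$, and take $v$ as the first basis
vector in \eqref{eq:schouten}. By \eqref{eq:ext}, the term $j=1$ is zero. For
$j\neq1$, both $\partial_j\teta_\beta$ and $\iota_{dx^j}\txi_\alpha$ are
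divisible by $v$, so their wedge product is zero.
\end{proof}

\subsection{Twisted cocycles}
Choose $\rho\in A^G$ equal to $1$ near $x$ and supported in $GW$. For
$\alpha\in H$ and $w\in W$, put $\gamma(t)=w+t(\alpha^{-1}w-w)$ and
\begin{multline}\label{eq:cocycle}
c_\alpha(a_1,\dots,a_k)(w)\\
=\rho(w)\int_{0\le t_1\le\dots\le t_k\le1}
\big\langle\txi_\alpha(w),\,
da_1(\gamma(t_1))\wedge\dots\wedge da_k(\gamma(t_k))\big\rangle\,dt .
\end{multline}
This is the chain map of \cite{BGHHW}, \cite[Section 3]{BNWW}, evaluated on the
graph of $\alpha^{-1}$. Simplex integrals also give twisted cocycles of the Weyl
algebra \cite{SS}.

For $\alpha\notin H$, put $c_\alpha=0$ on $W$. These definitions are
$H$-equivariant. We transport them to the translates of $W$ and extend by zero,
obtaining a $G$-invariant cochain $c=\sum_\alpha c_\alpha U_\alpha$ of $A$ with
values in $B$. It extends to $B$ by the standard formula (compare
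\cite[Section 3]{SW})
\begin{equation}\label{eq:extend}
c(a_1U_{g_1},\dots,a_kU_{g_k})
=c\big(a_1,g_1(a_2),\dots,g_1\cdots g_{k-1}(a_k)\big)U_{g_1\cdots g_k}.
\end{equation}

\begin{lem}\label{lem:cocycle}
The cochain $c$ is a cocycle of $B$, and $L(c)=\rho\,\xi$.
\end{lem}

\begin{proof}
On invariant cochains, the extension \eqref{eq:extend} commutes with the
Hochschild differential. So it is enough to check the cocycle condition on
arguments in $A$, at a point $w\in W$, for $\alpha\in H$. The vector
$v=\gamma'(t)$ lies in $N^\alpha$. Pairing $v\wedge\txi_\alpha(w)=0$ with
$k+1$ covectors gives
\[
0=\sum_{i=0}^k(-1)^i(a_i\circ\gamma)'(t_i)\,
\Big\langle\txi_\alpha(w),\bigwedge_{j\ne i}da_j(\gamma(t_j))\Big\rangle .
\]
Multiply by $\rho(w)$ and integrate over $0\le t_0\le\dots\le t_k\le1$,
integrating the $i$th term over $t_i$ first. By the Leibniz rule, the upper
endpoint of term $i-1$ and the lower endpoint of term $i$ add up to
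$(-1)^{i-1}c_\alpha(\dots,a_{i-1}a_i,\dots)$. The two remaining endpoints give
$-a_0c_\alpha(a_1,\dots,a_k)$ and
$(-1)^kc_\alpha(a_0,\dots,a_{k-1})\alpha(a_k)$. The total is minus the
Hochschild differential of $c_\alpha$, which is therefore zero.

If $\alpha w=w$, the path $\gamma$ is constant, and
\begin{equation}\label{eq:fixed}
c_\alpha(a_1,\dots,a_k)(w)=\frac{\rho(w)}{k!}
\langle\txi_\alpha,da_1\wedge\dots\wedge da_k\rangle(w).
\end{equation}
Hence $L(c)=\rho\,\xi$.
\end{proof}

\subsection{The bracket in all degrees}

\begin{thm}\label{thm:bracket}
For $x\in M^g$, the $g$-component of the Gerstenhaber bracket of $\xi$ and
$\eta$ is
\[
[\xi,\eta]_g(x)=
\sum_{\substack{\alpha,\beta\in G_x,\ \alpha\beta=g\\
l(\alpha)+l(\beta)=l(g)}}\pr^g\big([\txi_\alpha,\teta_\beta](x)\big).
\]
\end{thm}

\begin{proof}
Let $c$ and $d$ be the cocycles that Lemma \ref{lem:cocycle} attaches to $\xi$
and $\eta$.

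\smallskip\noindent{\bf Step I: localization.}
If $c'$ and $d'$ are any cocycles representing $\xi$ and $\eta$, then
$c+(1-\rho)c'$ and $d+(1-\rho)d'$ also represent them. By \eqref{eq:fixed}, the
values at $x$ of $c_\alpha$ and $d_\beta$ depend only on the differentials of
their arguments at $x$. Since $1-\rho$ vanishes near $x$, the terms containing
it contribute nothing to the bracket at $x$. So it is enough to compute
$L_g[c,d](x)$.

\smallskip\noindent{\bf Step II: the pre-Lie product.}
Let $n=k+m-1$, and let $a_1,\dots,a_n\in A$ be linear near $x$. On $m$ such
functions, $d_\beta$ equals $\frac1{m!}\langle\teta_\beta,\cdot\rangle$ near
$x$, because the integrand in \eqref{eq:cocycle} is constant. By
\eqref{eq:extend} and \eqref{eq:fixed}, $(c\circ d)_g(a_1,\dots,a_n)(x)$ is the
sum, over $\alpha,\beta\in H$ with $\alpha\beta=g$ and over $i$ and $j$, of
\begin{multline*}
\frac{(-1)^{(i-1)(m-1)}}{k!\,m!}\,
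\langle\partial_j\teta_\beta,\,da_i\wedge\dots\wedge da_{i+m-1}\rangle\\
\times\langle\txi_\alpha,\,da_1\wedge\dots\wedge da_{i-1}\wedge dx^j\wedge
d\beta(a_{i+m})\wedge\dots\wedge d\beta(a_n)\rangle .
\end{multline*}
Now alternate over the $a$'s. The effect of the twist by $\beta$ is to apply
$\beta^{-1}$ to some of the vectors in $\iota_{dx^j}\txi_\alpha$, which changes
each of them by an element of $N^\beta$. After alternation these vectors are
wedged with $\partial_j\teta_\beta$, so by \eqref{eq:ext} the twist may be
erased.

Moving $dx^j$ and the block $a_i,\dots,a_{i+m-1}$ to the front produces the
signs $(-1)^{i-1}$ and $(-1)^{(i-1)m}$, which cancel the displayed sign. Each of
the $k$ values of $i$ thus contributes $\txi_\alpha\bullet\teta_\beta$ with
coefficient $m!\,(k-1)!/(k!\,m!)=1/k$. Hence
\begin{equation}\label{eq:prelie}
\Alt(c\circ d)_g(a_1,\dots,a_n)(x)=\sum_{\alpha\beta=g}
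\langle\txi_\alpha\bullet\teta_\beta,\,da_1\wedge\dots\wedge da_n\rangle(x).
\end{equation}
By Lemma \ref{lem:transverse}, only pairs with $l(\alpha)+l(\beta)=l(g)$
contribute.

\smallskip\noindent{\bf Step III: the commutator.}
Write the factorizations of $g$ as $\beta\cdot(\beta^{-1}\alpha\beta)$ with
$\alpha\beta=g$. Then \eqref{eq:prelie} for $d\circ c$ becomes the sum, over the
same pairs, of
\[
\teta_\beta\bullet\txi_{\beta^{-1}\alpha\beta}
=(\beta^{-1})_*\big(\teta_\beta\bullet\txi_\alpha\big).
\]
For these pairs $\beta$ fixes $V^g$ pointwise, by Lemma \ref{lem:transverse},
and so it preserves $N^g$. Its determinant on $N^g$ is $(-1)^{l(\beta)}$, and by
\eqref{eq:even} we may assume that this is $1$. Thus
$\pr^g\circ(\beta^{-1})_*=\pr^g$ at $x$. The theorem now follows from
\eqref{eq:schouten}.
\end{proof}

\begin{rmk}
For abelian $G$, Theorem \ref{thm:bracket} is the bracket formula of
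\cite[Corollary 4.11]{HT}, written in a linear chart. Theorems 4.4 and 4.10 of
\cite{HT} compute pre-Lie products of the particular cocycles chosen there, and
\eqref{eq:prelie} takes their place. To compare the formulas, split the sum over
$j$ in $\txi_\alpha\bullet\teta_\beta$ along
$V=V^g\oplus N^\alpha\oplus N^\beta$. The last summand contributes nothing, and
the first two give the two kinds of terms in \cite[Theorem 4.10]{HT}.
\end{rmk}

\begin{rmk}
Both proofs also apply to $\Poly(V)\rtimes G$ and $C^\infty(V)\rtimes G$ for a
linear action, where the analogue of Theorem \ref{thm:additive} holds. Sections
3 and 4 need no change. In Section 5 take $W=V$, $H=G$ and $\rho=1$, so that
Step I is not needed, and let $x$ be any point of $V^g$. In Step II the element
$\alpha$ may now move $x$. But the segment from $x$ to $\alpha^{-1}x=\beta x$ is
parallel to $N^\beta$, so $\partial_j\teta_\beta$ is constant along it and
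\eqref{eq:prelie} still holds. The pairs that contribute fix $x$, by Lemma
\ref{lem:transverse}. This reproves the formula of \cite[Theorem 5.2.3]{NW} over
$\R$.
\end{rmk}

\end{document}
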